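\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}

\begin{document}

\title[Stochastic harmonic map flows into arbitrary closed targets]{Stochastic harmonic and $p$-harmonic map flows with gradient noise into arbitrary closed targets}
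\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global martingale solutions to the stochastic heat flow of harmonic maps, and of $p$-harmonic maps for every $p\ge2$, between arbitrary closed Riemannian manifolds. The dimension is unrestricted, the initial datum is any map of finite energy, and the Stratonovich noise may act both on the target and, as gradient noise, on the domain. No curvature, symmetry or commutation condition is imposed. The construction alternates the resolvent of the energy with the flows of the noise. It rests on a weak compactness theorem for maps whose tension field is bounded only in $L^{p/(p-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic geometric evolution equation
\begin{equation}\label{eq:spde}
\begin{aligned}
du_t&=\tau(u_t)\,dt+\sum_{k\ge1}\big(\nabla_{b_k}u_t+V_k(x,u_t)\big)\circ dW^k_t,\quad t>0,\\
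u|_{t=0}&=u_0,
\end{aligned}
\end{equation}
for maps $u_t:M\to N$ between closed Riemannian manifolds, with $N\subset\R^L$. Here
\[
\tau(u)=\div(|\nabla u|^{p-2}\nabla u)+|\nabla u|^{p-2}A(u)(\nabla u,\nabla u),\qquad p\ge2,
\]
is the $p$-tension field and $A$ is the second fundamental form of $N$. The $b_k$ are vector fields on $M$, the $V_k(x,\cdot)$ are vector fields on $N$, and the $W^k$ are independent Brownian motions. For $p=2$, equation \eqref{eq:spde} is the stochastic harmonic map heat flow. Our main result, Theorem \ref{thm:main}, provides a global martingale solution for every $u_0\in W^{1,p}(M,N)$, whatever $M$ and $N$ are.

Without noise, global weak solutions for general targets were obtained by Chen and Struwe \cite{CS} for $p=2$ and by Misawa \cite{Mi} for $p>2$. The latter work was preceded by results for spheres \cite{CHH} and homogeneous spaces \cite{Hu}. With noise, manifold-valued equations in one space dimension go back to Funaki \cite{Fu}, and the flow from the two-dimensional torus to $S^2$ was constructed by Hocquet \cite{Ho}. In dimension three and higher, the existence results known to us use symmetries of the target to put the drift into divergence form. See \cite{BGJ} for the stochastic Landau--Lifshitz--Gilbert equation and \cite{BO} for stochastic wave maps into homogeneous spaces. We have found no counterpart of the existence theorem of Chen and Struwe for \eqref{eq:spde} in the literature when $\dim M\ge3$, even for $p=2$ and $b_k=0$.

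The obstacle is that the energy bounds the curvature term in $\tau(u)$ only in $L^1$. Its limit along an approximation may thus contain an additional measure. In \cite{CS,Mi} this is excluded by parabolic monotonicity formulas and parabolic regularity estimates, which are adapted to the unperturbed equation. What survives the addition of noise is the bound $\E\int\|\tau(u_t)\|_2^2\,dt<\infty$, so one may try to treat each time slice as an approximately harmonic map, as in \cite{Mo}. However, an $L^2$ tension field is supercritical as soon as $\dim M>2p$, that is, from dimension five on for harmonic maps. In this range small energy does not force a time slice to be continuous.

We show that regularity of the time slices is not needed. Theorem \ref{thm:compact} states that $\tau$ is weakly continuous, in every dimension, along values of the resolvent of the energy whose energy and tension are bounded. Its proof gives an energy decay estimate outside a family of balls on which the tension is large, and shows that these balls carry little energy and little capacity. The noise then enters only through the way in which its flows change the energy.

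Thus the target needs neither symmetry nor a curvature bound, and the exponent may be any $p\ge2$. The noise may have infinitely many modes, and the fields $b_k$ need not be divergence-free, Killing or commuting. The initial datum need not be approximable by smooth maps. On the other hand, we do not prove partial regularity, and weak solutions are in general not unique even without noise \cite{Co}. The singular range $1<p<2$ is not covered, since there the $L^2$ bound on the tension is weaker than the hypothesis of Theorem \ref{thm:compact}.

Several ingredients are borrowed. Time discretization by minimization was applied to sphere-valued harmonic map flow in \cite{BCGS}. That the It\^o correction and the quadratic variation of gradient noise combine into a commutator controlled by the energy is the mechanism of the a priori estimates in \cite{To}, for scalar equations and under a structure condition on the coefficients. Lemma \ref{lem:energy} is a version of it obtained by a change of variables. The decay arguments use the tools of \cite{HL,Lu,DM}, and the selection of an almost extremal ball is modelled on \cite{Sc}. Defect measures for harmonic maps were analysed in \cite{Li}, and Marstrand's theorem was used to exclude them for non-integer $p$ in \cite{NVV}.

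\subsection*{Notation}
Put $n:=\dim M$ and $p':=p/(p-1)$. Integrals without a specified domain are taken over $M$, and $\|\cdot\|_q$ is the norm of $L^q(M)$. We write $\pi$ for the nearest point projection onto $N$ and $\Pi(y)$ for the orthogonal projection onto $T_yN$. The sign of $A$ is fixed by $A(y)(v,v)=-(D_v\Pi)(y)v$. The set $H:=L^2(M,N)$ is a Polish space with the $L^2$ distance. Let
\[
E(u):=\frac1p\int|\nabla u|^p,\qquad\Ecal(u):=1+E(u),
\]
with $E=\infty$ outside $W^{1,p}(M,N)$. The sublevel sets of $E$ are compact in $H$. For $\psi\in C(M\times N)$ we set $\psi[u]:=\int\psi(x,u(x))\,dx$, which is continuous on $H$. Constants $C$ may change from line to line.

\subsection*{Organization of the paper}
Section \ref{sec:hyp} contains the assumptions and the properties of the drift and the noise that we use. Martingale solutions are defined in Section \ref{sec:sol}. The main result is stated and proved in Section \ref{sec:main}. Appendix \ref{app:known} collects the results quoted from the literature, and Appendix \ref{app:proof} contains the proof of Theorem \ref{thm:compact}.

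\section{Main hypotheses}\label{sec:hyp}

\subsection{The drift and its resolvent}

\begin{assumption}\label{ass:G}
$(M,g)$ is a closed smooth Riemannian manifold, $N\subset\R^L$ is a closed smooth submanifold, and $2\le p<\infty$.
\end{assumption}

By Nash's theorem, every closed Riemannian manifold is allowed as a target. For $u\in W^{1,p}(M,N)$ put $\Gamma(u):=|\nabla u|^{p-2}A(u)(\nabla u,\nabla u)$, so that $|\Gamma(u)|\le C|\nabla u|^p$. For $\varphi\in W^{1,p}\cap L^\infty(M,\R^L)$ define
\begin{equation}\label{eq:tau}
\langle\tau(u),\varphi\rangle:=-\int|\nabla u|^{p-2}\nabla u\cdot\nabla(\Pi(u)\varphi)
=-\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+\int\Gamma(u)\cdot\varphi .
\end{equation}
This is the derivative of $s\mapsto-E(\pi(u+s\varphi))$ at $s=0$. We write $\tau(u)\in L^q$ if the functional is represented by an $L^q$ function.

\begin{defn}
A map $u\in W^{1,p}(M,N)$ is \emph{admissible} if the following hold.
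\begin{enumerate}
\item[(A1)] $\tau(u)\in L^{p'}$.
\item[(A2)] For every smooth vector field $X$ on $M$, with $(e_i)$ an orthonormal frame,
\[
\int\Big(\frac1p|\nabla u|^p\div X-|\nabla u|^{p-2}\sum_i\nabla_{e_i}u\cdot\nabla_{\nabla_{e_i}X}u\Big)=\int\tau(u)\cdot\nabla_Xu .
\]
\item[(A3)] There is $\Lambda=\Lambda(u)<\infty$ with $E(u)\le E(v)+\Lambda\|u-v\|_1$ for all $v\in W^{1,p}(M,N)$.
\end{enumerate}
\end{defn}

For $h>0$ and $v\in H$, the \emph{resolvent} $\mathcal R_h(v)$ is the set of minimizers of $E+\frac1{2h}\|\cdot-v\|_2^2$ on $H$. It is nonempty because $E$ has compact sublevel sets.

\begin{lem}\label{lem:res}
Every $u\in\mathcal R_h(v)$ is admissible, and
\begin{equation}\label{eq:res}
\tau(u)=\Pi(u)\frac{u-v}h,\qquad E(u)+\frac1{2h}\|u-v\|_2^2\le E(v).
\end{equation}
\end{lem}

\begin{proof}
The variations $\pi(u+s\varphi)$ give the identity in \eqref{eq:res}, hence (A1). Comparison with $v$ gives the inequality. If $\phi_s$ is the flow of $X$, then $s\mapsto u\circ\phi_s$ is differentiable in $L^2$, and $s\mapsto E(u\circ\phi_s)$ is differentiable by a change of variables. These variations give (A2), since $\nabla_Xu$ is tangent to $N$. Finally, (A3) holds with $\Lambda=h^{-1}\operatorname{diam}N$.
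\end{proof}

\subsection{Weak compactness}

\begin{thm}\label{thm:compact}
Let Assumption \ref{ass:G} hold. Let $u_k$ be admissible maps with $u_k\to u$ in $H$ and
\[
\sup_k\big(E(u_k)+\|\tau(u_k)\|_{p'}\big)<\infty .
\]
Then $\tau(u)\in L^{p'}$ and $\tau(u_k)\rightharpoonup\tau(u)$ weakly in $L^{p'}$. If $p\notin\{2,\dots,n\}$, then also $u_k\to u$ strongly in $W^{1,p}$.
\end{thm}

\begin{proof}
The proof is given in Appendix \ref{app:proof}.
\end{proof}

No bound on the constants $\Lambda(u_k)$ is assumed. This is essential, since in our application they are of order $1/h$.

\subsection{The noise}

\begin{assumption}\label{ass:N}
For $k\in\N$, $b_k$ is a smooth vector field on $M$, and $V_k:M\times N\to\R^L$ is smooth with $V_k(x,y)\in T_yN$. The vector fields $Z_k:=(-b_k,V_k)$ on $M\times N$ satisfy $\|Z_k\|_{C^2}\le z_k$ for numbers $z_k>0$ with $z^2:=\sum_kz_k^2<\infty$.
\end{assumption}

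The flow of $Z_k$ has the form $(x,y)\mapsto(\phi_s(x),\eta_s(x,y))$. It carries the graph of $u$ to the graph of
\[
S^k_su:=\eta_s(\cdot,u(\cdot))\circ\phi_s^{-1},
\]
and $v_s=S^k_su$ solves $\partial_sv=\nabla_{b_k}v+V_k(x,v)$. The Jacobian $J_s$ of $\phi_s$ satisfies $\partial_sJ_s=-(\div b_k)(\phi_s)J_s$. For $\psi\in C^\infty(M\times N)$, a change of variables therefore gives
\begin{equation}\label{eq:G}
\frac d{ds}\psi[S^k_su]=(G_k\psi)[S^k_su],\qquad G_k\psi:=Z_k\psi-(\div b_k)\psi .
\end{equation}
Moreover $|G_k\psi|\le C_\psi z_k$ and $|G_k^2\psi|\le C_\psi z_k^2$.

\begin{lem}\label{lem:energy}
There is $C=C(M,N,p)$ such that, for $u\in W^{1,p}(M,N)$ and $z_k|s|\le1$,
\[
|\Ecal(S^k_su)-\Ecal(u)|\le Cz_k|s|\,\Ecal(u),\qquad
|\Ecal(S^k_su)+\Ecal(S^k_{-s}u)-2\Ecal(u)|\le Cz_k^2s^2\,\Ecal(u).
\]
\end{lem}

\begin{proof}
Let $P_s(x)$ be the differential of $S^k_su$ at $\phi_s(x)$. By the chain rule, $P_s\,d\phi_s=d_x\eta_s+d_y\eta_s\,du$ for a.e.\ $x$. Differentiating covariantly along the flow, we obtain
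\[
\partial_sP=\nabla_xV_k+(\nabla_yV_k)P+P\,\nabla b_k .
\]
The coefficients are bounded by $Cz_k$, and their derivatives along the flow by $Cz_k^2$. Hence $|\partial_s^lP|\le Cz_k^l(1+|P|)$ for $l=1,2$, and likewise $|\partial^l_sJ|\le Cz_k^lJ$. Now $E(S^k_su)=\frac1p\int|P_s|^pJ_s$, the function $|\cdot|^p$ is $C^2$, and $\int J_s$ is the volume of $M$. It follows that
\[
|\partial_s^l\Ecal(S^k_su)|\le Cz_k^l\,\Ecal(S^k_su),\qquad l=1,2 .
\]
Gronwall's lemma and Taylor's formula give both claims.
\end{proof}

\subsection{Examples}

\begin{example}
Let $e_k\in C^\infty(M,\R^L)$ with $\sum_k\|e_k\|_{C^2}^2<\infty$, and put $W=\sum_ke_kW^k$. The choice $b_k=0$, $V_k(x,y)=\Pi(y)e_k(x)$ gives
\[
du=\tau(u)\,dt+\Pi(u)\circ dW
\]
for an arbitrary target. For $p=2$, $N=S^2$ and $V_k(x,y)=y\times e_k(x)$, one obtains the equation of \cite{Ho} on a domain of any dimension.
\end{example}

\begin{example}
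For $V_k=0$, equation \eqref{eq:spde} describes an $N$-valued order parameter that relaxes while it is advected by the random velocity field $\sum_kb_k\dot W^k$. This field may be compressible.
\end{example}

\section{Martingale solutions}\label{sec:sol}

For $\psi\in C^\infty(M\times N)$, let $\nabla_y\psi\in T_yN$ be its gradient in the second variable, and put
\[
\Dcal_\psi(u):=\langle\tau(u),\nabla_y\psi(\cdot,u)\rangle .
\]
By \eqref{eq:tau}, $\Dcal_\psi$ is a Borel function on $W^{1,p}(M,N)\subset H$, and $|\Dcal_\psi|\le C_\psi\Ecal$.

\begin{defn}\label{def:sol}
A \emph{martingale solution} of \eqref{eq:spde} consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $W^k$ with respect to its filtration, and an adapted process $u$ with paths in $C([0,\infty);H)$, such that the following hold.
\begin{enumerate}
\item \emph{(Regularity)} $\tau(u_t)\in L^2$ for $\P\otimes dt$-a.e.\ $(\omega,t)$, and for every $T>0$,
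\begin{equation}\label{eq:reg}
\E\sup_{t\le T}E(u_t)^2+\E\int_0^T\|\tau(u_t)\|_2^2\,dt<\infty .
\end{equation}
\item \emph{(Equation)} For every $\psi\in C^\infty(M\times N)$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:weak}
\psi[u_t]=\psi[u_0]+\int_0^t\Big(\Dcal_\psi(u_s)+\frac12\sum_k(G_k^2\psi)[u_s]\Big)ds+\sum_k\int_0^t(G_k\psi)[u_s]\,dW^k_s .
\end{equation}
\end{enumerate}
\end{defn}

\begin{rem}
Applying \eqref{eq:weak} to $G_k\psi$ shows that the covariation of $(G_k\psi)[u]$ and $W^k$ is $\int_0^t(G_k^2\psi)[u_s]\,ds$. The two sums thus combine into Stratonovich integrals. For $\psi(x,y)=\varphi(x)\cdot y$ we have $\Dcal_\psi(u)=\langle\tau(u),\varphi\rangle$ and $(G_k\psi)[u]=\int\varphi\cdot(\nabla_{b_k}u+V_k(x,u))$. Hence \eqref{eq:weak} contains the usual weak form of \eqref{eq:spde}, together with the chain rule.
\end{rem}

\section{The main result and its proof}\label{sec:main}

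\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:G} and \ref{ass:N} hold. For every $u_0\in W^{1,p}(M,N)$, equation \eqref{eq:spde} has a martingale solution. With $C=C(M,N,p)$, it satisfies
\begin{equation}\label{eq:en}
\E\,\Ecal(u_t)+\frac12\,\E\int_0^t\|\tau(u_s)\|_2^2\,ds\le e^{Cz^2t}\,\Ecal(u_0),\qquad t\ge0,
\end{equation}
and $\E\|u_t-u_0\|^p_{W^{1,p}}\to0$ as $t\to0$. If $p\notin\{2,\dots,n\}$, then $u_t$ also satisfies the stationarity identity {\rm(A2)} for $\P\otimes dt$-a.e.\ $(\omega,t)$.
\end{thm}

The proof occupies the rest of this section.

\subsection{The approximating scheme}

Let $0<h\le\min(1,z^{-2})$ and $q_k:=z_k^2/z^2$. Take independent random variables $k_j,\epsilon_j$, $j\ge1$, with $\P(k_j=k)=q_k$ and $\P(\epsilon_j=\pm1)=\frac12$. Let $\mathcal G_j$ be generated by the first $j$ pairs. Put $s_j:=\epsilon_j(h/q_{k_j})^{1/2}$, so that $z_{k_j}|s_j|=z\sqrt h\le1$. Starting from $u^0:=u_0$, define
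\[
v^j:=S^{k_j}_{s_j}u^{j-1},\qquad u^j\in\mathcal R_h(v^j).
\]
Only countably many values of $v^j$ occur. We fix one minimizer for each of them, so $u^j$ is $\mathcal G_j$-measurable. Set
\[
u_h(t):=u^{\lfloor t/h\rfloor},\qquad W^k_h(t):=\sum_{j\le t/h}s_j1_{\{k_j=k\}} .
\]
The increments of $W_h=(W_h^k)_k$ are $\sqrt h$ times independent copies of one centred vector with identity covariance. By Donsker's theorem, $W_h$ converges in law to a sequence of independent Brownian motions.

\subsection{A priori estimates}

\begin{prop}\label{prop:apriori}
Let $Q_j:=\Ecal(u^j)+\frac1{2h}\sum_{i\le j}\|u^i-v^i\|_2^2$. Then, with constants independent of $h$,
\[
\E Q_j\le e^{Cz^2jh}\,\Ecal(u_0),\qquad\E\max_{jh\le T}Q_j^2\le C_T .
\]
Moreover, for $t\ge h$,
\begin{equation}\label{eq:Q}
\Ecal(u_h(t))+\frac12\int_h^t\|\tau(u_h(s))\|_2^2\,ds\le Q_{\lfloor t/h\rfloor}.
\end{equation}
\end{prop}

\begin{proof}
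Put $\Delta_j:=\Ecal(v^j)-\Ecal(u^{j-1})$ and $Y_j:=\Ecal(u_0)+\sum_{i\le j}\Delta_i$. The inequality in \eqref{eq:res} gives $Q_j\le Y_j$. By Lemma \ref{lem:energy} and the symmetry of $\epsilon_j$,
\[
|\Delta_j|\le Cz\sqrt h\,Y_{j-1},\qquad\big|\E[\Delta_j\,|\,\mathcal G_{j-1}]\big|\le Cz^2h\,Y_{j-1}.
\]
Hence $\E Y_j^l\le(1+Cz^2h)\,\E Y_{j-1}^l$ for $l=1,2$. The bound on the maximum follows by splitting $Y$ into its predictable part and a martingale, and applying Doob's inequality. Finally, \eqref{eq:Q} follows from the identity in \eqref{eq:res}.
\end{proof}

\begin{prop}\label{prop:discrete}
For $\psi\in C^\infty(M\times N)$,
\begin{equation}\label{eq:discrete}
\begin{aligned}
\psi[u_h(t)]=\psi[u_0]&+\int_0^t\Big(\Dcal_\psi(u_h(s))+\frac12\sum_k(G_k^2\psi)[u_h(s)]\Big)ds\\
&+\sum_k\int_0^t(G_k\psi)[u_h(s-)]\,dW_h^k(s)+r_h(t),
\end{aligned}
\end{equation}
where $\E\sup_{t\le T}|r_h(t)|\to0$ as $h\to0$, for every $T$.
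\end{prop}

\begin{proof}
Extend $\psi$ to a smooth compactly supported function on $M\times\R^L$ that equals $\psi(x,\pi(y))$ near $M\times N$. Taylor expansion at $u^j$ and \eqref{eq:res} give
\[
\psi[u^j]-\psi[v^j]=h\,\Dcal_\psi(u^j)+O(\|u^j-v^j\|_2^2).
\]
The errors up to step $j$ sum to at most $ChQ_j$. Next, by \eqref{eq:G},
\[
\psi[v^j]-\psi[u^{j-1}]=s_j(G_{k_j}\psi)[u^{j-1}]+\tfrac12s_j^2(G_{k_j}^2\psi)[u^{j-1}]+\rho_j ,
\]
with $|\rho_j|\le h\min(C,C_{k_j}\sqrt h)$ for constants $C_k$ independent of $h$. Thus
\[
\E\sum_{jh\le T}|\rho_j|\le T\sum_kq_k\min(C,C_k\sqrt h)\longrightarrow0 .
\]
The first-order terms sum to the stochastic integral in \eqref{eq:discrete}. The second-order term is bounded by $Ch$ and has conditional mean $\frac h2\sum_k(G_k^2\psi)[u^{j-1}]$. The deviations from this mean form a martingale whose maximum up to time $T$ is $O(\sqrt h)$ in $L^2(\P)$. Replacing the remaining sums by time integrals costs at most $Ch\max_{jh\le T}Q_j$.
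\end{proof}

\subsection{Passage to the limit}

\subsubsection*{Tightness}
On $[0,T]$, the $ds$-integral in \eqref{eq:discrete} is Lipschitz in $t$, with constant $C\max_{jh\le T}Q_j$. The stochastic integral is a discrete martingale with steps bounded by $C\sqrt h$. By Burkholder's inequality, its increment over $l$ steps has fourth moment at most $C(lh)^2$. By Kolmogorov's criterion, each family $\psi[u_h]$ is therefore tight as $h\to0$, with continuous limits.

By Proposition \ref{prop:apriori}, $u_h$ stays in the compact set $\{E\le R\}$ during $[0,T]$ with probability at least $1-C_T/R$. The functions $\psi[\cdot]$ separate points, so they generate the uniform structure of this compact set. Hence $(u_h,W_h)$ is tight in the Skorokhod space $D([0,\infty);H\times\R^\N)$, with continuous limits.

By Skorokhod's representation theorem we may assume that, along a sequence $h\to0$,
\[
(u_h,W_h)\to(u,W)\quad\text{locally uniformly in time, almost surely.}
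\]
Propositions \ref{prop:apriori} and \ref{prop:discrete} concern only the law of $(u_h,W_h)$, so they remain valid. Lower semicontinuity and Fatou's lemma give $\E\sup_{t\le T}\Ecal(u_t)^2\le C_T$.

\subsubsection*{The drift}
Let $K_R$ be the set of admissible maps $v$ with $E(v)+\|\tau(v)\|_2^2\le R$. Fix $(\omega,t)$, and suppose that $u_h(t)\in K_R$ along a subsequence. Since $p'\le2$, Theorem \ref{thm:compact} applies. Along this subsequence, $\tau(u_h(t))\rightharpoonup\tau(u_t)$ in $L^{p'}$, and hence in $L^2$. Also $\nabla_y\psi(\cdot,u_h(t))\to\nabla_y\psi(\cdot,u_t)$ strongly in $L^2$. Consequently
\[
1_{\{u_h(t)\in K_R\}}\,|\Dcal_\psi(u_h(t))-\Dcal_\psi(u_t)|\to0\qquad\P\otimes dt\text{-a.e.}
\]
By Lemma \ref{lem:res} and \eqref{eq:Q}, the set $\{u_h\notin K_R\}$ has measure at most $h+C_T/R$ in $\Omega\times[0,T]$. As $R$ is arbitrary, $\Dcal_\psi(u_h)\to\Dcal_\psi(u)$ in measure. These functions are bounded in $L^2(\Omega\times[0,T])$, so
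\begin{equation}\label{eq:drift}
\Dcal_\psi(u_h)\to\Dcal_\psi(u)\quad\text{in }L^1(\Omega\times[0,T]).
\end{equation}

\subsubsection*{The noise}
The increments of $W_h$ after time $t$ are independent of $(u_h,W_h)|_{[0,t]}$, and this property passes to the limit. So the $W^k$ are independent Brownian motions for the usual augmentation of the filtration generated by $(u,W)$. For fixed $k$, the stochastic integrals in \eqref{eq:discrete} converge in probability to those in \eqref{eq:weak}, by Theorem \ref{thm:KP}. The terms with $k>m$ contribute at most $CT\sum_{k>m}z_k^2$ in mean square, uniformly in $h$ and also in the limit. The correction terms converge by dominated convergence.

\subsection{Existence of solutions}

Letting $h\to0$ in \eqref{eq:discrete} proves \eqref{eq:weak}. Apply \eqref{eq:drift} to $\psi(x,y)=\varphi(x)\cdot y$, with $\varphi$ in a countable $C^1$-dense set of smooth maps. Along a subsequence, $\langle\tau(u_h),\varphi\rangle\to\langle\tau(u),\varphi\rangle$ a.e.\ for all these $\varphi$. Therefore
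\[
\|\tau(u_t)\|_2\le\liminf_{h\to0}\|\tau(u_h(t))\|_2\qquad\P\otimes dt\text{-a.e.}
\]
Fatou's lemma and Proposition \ref{prop:apriori} now give \eqref{eq:en} and \eqref{eq:reg}.

As $t\to0$, path continuity in $H$ and \eqref{eq:en} imply $\nabla u_t\rightharpoonup\nabla u_0$ in $L^p(\Omega\times M)$, with $\limsup_{t\to0}\E E(u_t)\le E(u_0)$. By uniform convexity the convergence is strong.

Finally, let $p\notin\{2,\dots,n\}$. By Fatou's lemma, for a.e.\ $(\omega,t)$ a subsequence of $u_h(t)$ lies in some $K_R$. By Theorem \ref{thm:compact} it converges strongly in $W^{1,p}$, and its tension converges weakly in $L^{p'}$. Thus (A2) passes to the limit. This proves Theorem \ref{thm:main}. \qed

\appendix

\section{Results from the literature}\label{app:known}

In the first two statements, $B_1\subset\R^n$ is the Euclidean unit ball, $n\ge2$ and $p\ge2$.

\begin{thm}[\cite{DM}, \cite{Uh}]\label{thm:DM}
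For every $\eta>0$ there is $\delta>0$ with the following property. Suppose that $v\in W^{1,p}(B_1,\R^L)$ satisfies $\int_{B_1}|\nabla v|^p\le1$ and
\[
\Big|\int_{B_1}|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi\Big|\le\delta\sup|\nabla\varphi|\qquad\text{for all }\varphi\in C^1_c(B_1,\R^L).
\]
Then there is a $p$-harmonic $\bar v:B_1\to\R^L$ with $\int_{B_1}|\nabla\bar v|^p\le1$ and $\int_{B_1}|v-\bar v|^p\le\eta$. Every such $\bar v$ satisfies $\sup_{B_{1/2}}|\nabla\bar v|\le C(n,L,p)$.
\end{thm}

\begin{thm}[\cite{Lu}, see also \cite{HL}]\label{thm:Lu}
For every $\eta>0$ there are $\delta,C>0$ with the following property. If $v\in W^{1,p}(\partial B_1,N)$, $c\in\R^L$ and $\int_{\partial B_1}(|\nabla v|^p+|v-c|^p)\le\delta$, then $v$ has an extension $\bar v\in W^{1,p}(B_1,N)$ with
\[
\int_{B_1}|\nabla\bar v|^p\le\eta\int_{\partial B_1}|\nabla v|^p+C\int_{\partial B_1}|v-c|^p .
\]
\end{thm}

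This is Luckhaus' interpolation lemma, applied to $v$ and a point of $N$ nearest to $c$, and followed by the projection $\pi$.

\begin{thm}[{\cite[Section 4.7]{EG}}]\label{thm:cap}
Let $1<p\le n$, and let $F\subset M$ be compact with $\mathcal H^{n-p}(F)<\infty$. Then there are smooth functions $0\le\chi_j\le1$, equal to $1$ on $F$, whose supports shrink to $F$ and which satisfy $\|\nabla\chi_j\|_p\to0$.
\end{thm}

For $p=n$ the set $F$ is finite, and one takes logarithmic cutoff functions.

\begin{thm}[{Marstrand, \cite[Theorem 14.10]{Ma}}]\label{thm:Ma}
Let $d>0$ and let $\mu$ be a Radon measure on a Euclidean space. If $\lim_{r\to0}r^{-d}\mu(B(x,r))$ exists in $(0,\infty)$ for all $x$ in a set of positive $\mu$-measure, then $d$ is an integer.
\end{thm}

The same holds on $M$, by an isometric embedding.

\begin{thm}[{\cite[Theorem 2.2]{KP}}]\label{thm:KP}
Let $X_h,Y_h$ be real c\`adl\`ag processes adapted to a filtration for which $Y_h$ is a martingale, with $\sup_h\E[Y_h]_t<\infty$ for all $t$. If $(X_h,Y_h)$ converges locally uniformly in probability to a continuous pair $(X,Y)$, then $\int_0^\cdot X_h(s-)\,dY_h(s)\to\int_0^\cdot X\,dY$ in the same sense.
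\end{thm}

\section{Proof of the compactness theorem}\label{app:proof}

Until Subsection \ref{ss:end} we assume $p\le n$ and put $d:=n-p$. Unless stated otherwise, constants depend only on $M$, $N$ and $p$.

\subsection{Monotonicity and a weight}

Let $u$ be admissible and $f:=\tau(u)$. Denote geodesic balls by $B^g$, and let $\varrho$ be the distance from a point $x$. Insert $X=\chi(\varrho)\varrho\nabla\varrho$ into (A2), let $\chi$ tend to $1_{[0,r]}$, and use $\nabla(\varrho\nabla\varrho)=\mathrm{Id}+O(\varrho)$. Dropping the nonnegative boundary term that contains $|\partial_\varrho u|^2$, we obtain, for a.e.\ small $r$,
\begin{equation}\label{eq:mono}
m'(r)\ge-Cr^{-d}\int_{B^g(x,r)}|f||\nabla u|,\qquad m(r):=e^{Cr}r^{-d}\int_{B^g(x,r)}|\nabla u|^p .
\end{equation}

Fix normal coordinates at some point, and let $B_0:=B(0,R)$ with $R$ small. From now on $B(x,r)$ is a coordinate ball, and $u_{x,r}$ is the Euclidean mean of $u$ on it. On $B_0$ we have $|g_{ij}-\delta_{ij}|\le CR$. Put
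\begin{gather*}
\theta(x,r):=r^{-d}\int_{B(x,r)}|\nabla u|^p,\qquad
\osc(x,r):=r^{-n}\int_{B(x,r)}|u-u_{x,r}|^p,\\
\beta(x,r):=r^{1-d}\int_{B(x,r)\cap B_0}|f|^{p'} .
\end{gather*}
For $B(x,r)\subset B_0$, the inequalities of Poincar\'e and H\"older give
\begin{equation}\label{eq:PH}
\osc(x,r)\le C\theta(x,r),\qquad r^{-d}\int_{B(x,r)}|f|\le CR^{1/p}\beta(x,r)^{1/p'} .
\end{equation}

For $0<r\le R$ define the exceptional set
\[
U_r:=\{x:|x|\ge R/2\}\cup\{x:\beta(x,s)>1\text{ for some }s\in[r,R]\}.
\]
It decreases as $r$ grows. We claim that
\begin{equation}\label{eq:small}
\theta(x,r)\le\eps_*:=C\big(\theta(0,R)+R^{p'-1}\big)\qquad\text{if }x\notin U_r\text{ and }r\le R/2 .
\end{equation}
This is clear for $r\ge R/8$. Otherwise, \eqref{eq:mono} and H\"older's inequality give $(m^{1/p'})'(s)\ge-Cs^{-1/p'}$ for $2r\le s\le R/4$. Integrating, and using $B(x,r)\subset B^g(x,2r)$, we obtain \eqref{eq:small}.

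The decay of $\theta$ will be measured by the weight $w:=w_1+w_2$, where
\[
w_1(x,r):=\frac r{\dist(x,U_r)},\qquad
w_2(x,r):=\sup_{r\le s\le2R}\Big(\frac rs\Big)^{1/2}\beta(x,s)^{1/(2n)} .
\]
Directly from the definitions,
\begin{equation}\label{eq:w}
w(x,r)\ge\frac{2r}R,\qquad\beta(x,r)\le w(x,r)^{2n},\qquad w(x,r)\le\frac r\rho\,w(x,\rho)\quad(\rho\le r\le R).
\end{equation}
If $w(x,r)\le1$, then $B(x,r)\subset B(0,R/2)$ and \eqref{eq:small} applies.

\begin{lem}\label{lem:w1}
Let $|y|<R/2$ and $t\le r\le R$. If $w_2(y,s)\le\frac12$ for all $s\in[t,r]$, then
\[
w_1(y,t)\le\max\{2w_2(y,t),\ t/\dist(y,U_r)\}.
\]
\end{lem}

\begin{proof}
Let $y'\in U_t\setminus U_r$ and $a:=|y-y'|$. Then $\beta(y',s)>1$ for some $s\in[t,r)$, and $s+a\le2R$. Since $B(y',s)\subset B(y,s+a)$, we have $\beta(y,s+a)\ge(s/(s+a))^n$. Hence $w_2(y,s)\ge s/(s+a)$ and $w_2(y,t)\ge t/(s+a)$. The first inequality forces $s\le a$. The second then gives $t/a\le2w_2(y,t)$.
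\end{proof}

\subsection{Decay at very small scales}

\begin{lem}\label{lem:osc}
There is $C_1$ such that for every $\kappa\in(0,1)$ there is $\eps_1(\kappa)>0$ with the following property. If $B(x,r)\subset B_0$, $0<R,\Theta\le\eps_1(\kappa)$ and $\theta(x,r),\beta(x,r)\le\Theta$, then
\[
\osc(x,tr)\le C_1t^p\,\Theta\qquad\text{for }\kappa\le t\le1 .
\]
\end{lem}

\begin{proof}
The map $v(\xi):=(2\Theta)^{-1/p}u(x+r\xi)$ satisfies $\int_{B_1}|\nabla v|^p\le1$ in the Euclidean metric. By \eqref{eq:tau} and \eqref{eq:PH}, it satisfies the hypothesis of Theorem \ref{thm:DM} with $\delta=C(R+\Theta^{1/p}+R^{1/p})$. The three terms come from the metric, from $\Gamma(u)$ and from $f$. Apply that theorem with $\eta=\kappa^{n+p}$. The Lipschitz bound for $\bar v$ gives the claim for $t\le\frac12$. For $t>\frac12$ it follows from \eqref{eq:PH}.
\end{proof}

The next lemma is the only place where (A3) is used.

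\begin{lem}\label{lem:tiny}
There is $\eps_2>0$ such that, if $R\le\eps_2$, the following holds for some $r_u\in(0,R/2]$ depending on $u$. If $B(x,r_u)\subset B_0$ and $\theta(x,r_u)\le\eps_2$, then $\theta(x,r)\le Cr/r_u$ for all $r\le r_u$.
\end{lem}

\begin{proof}
Condition (A3) implies $|f|\le\Lambda$. Choose $r_u\le\eps_2$ so small that $\beta(x,r)\le r$ and $\Lambda r^p\le r$ for all $r\le r_u$. Let $r\le r_u$, and suppose that $\Theta:=\max\{\theta(x,r),r\}\le\eps_2$. We shall fix an integer $l_0$ first and $\eps_2$ afterwards.

Let $\rho=2^{-l}r$ with $1\le l\le l_0$. Then $\theta(x,2\rho)\le2^{l_0d}\eps_2$ is small. Choose a sphere about $x$, with radius in $(\rho,2\rho)$, on which the integrals of $|\nabla u|^p$ and $|u-u_{x,2\rho}|^p$ are at most $C/\rho$ times those over $B(x,2\rho)$. Inside this sphere, replace $u$ by the extension of Theorem \ref{thm:Lu}, with a fixed small $\eta$. By (A3) and Lemma \ref{lem:osc} with $\kappa=2^{-l_0}$,
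\begin{align*}
\theta(x,\rho)&\le2^{-p-1}\theta(x,2\rho)+C\osc(x,2\rho)+C\Lambda\rho^p\\
&\le2^{-p-1}\theta(x,2\rho)+C2^{-lp}\Theta .
\end{align*}
By induction, $\theta(x,2^{-l}r)\le C'2^{-lp}\Theta$ for $l\le l_0$, where $C'$ does not depend on $l_0$. Fix $l_0$ with $C'2^{-l_0p}\le2^{-l_0}$. Then replacing $r$ by $2^{-l_0}r$ reduces $\max\{\theta(x,r),r\}$ by at least the factor $2^{-l_0}$. Iteration from $r=r_u$ proves the lemma.
\end{proof}

\subsection{Uniform decay}

We first cut out the balls on which the tension is large.

\begin{lem}\label{lem:holes}
There is $c_0\in(0,\frac14)$ with the following property. Let $D\ge1$, and suppose that $\theta\le Dw$ wherever $w\le1$. Let $0<\lambda\le c_0$ and $w(x,r)\le c_0\lambda$, and put
\[
\mathfrak m:=\lambda^{-2n}\,r\int_{B(x,2r)}|f|^{p'} .
\]
Then $\mathfrak m\le C(w(x,r)/\lambda)^{2n}r^d$, and there is $\zeta\in W^{1,p}(B_0,[0,1])$ with
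\begin{equation}\label{eq:zeta}
\int_{B_0}|\nabla\zeta|^p\le C\mathfrak m,\qquad\int_{\{\zeta<1\}}|\nabla u|^p\le CD\lambda\,\mathfrak m .
\end{equation}
Moreover, for a.e.\ $y\in B(x,r/2)$ with $\zeta(y)>0$ and all $t\le r$,
\begin{equation}\label{eq:holder}
\theta(y,t)+|u(y)-u_{y,t}|^p\le CD\lambda\,(t/r)^{1/(2n)} .
\end{equation}
\end{lem}

\begin{proof}
We have $B(x,2r)\subset B(0,R/2)$ and $\beta(x,2r)\le2^nw(x,r)^{2n}$, which gives the bound on $\mathfrak m$. For $y\in B(x,r/2)$, let $s(y)$ be the supremum of all $s\le r$ with
\[
\int_{B(y,s)}|f|^{p'}>\lambda^{2n}s^d/r ,
\]
and let $s(y)=0$ if there are none.

Let $s(y)<t\le r$. For $t\le s\le r$ we have $\beta(y,s)\le\lambda^{2n}s/r$. For $r\le s\le2R$ we have $\beta(y,s)\le C\beta(x,\min(2s,2R))$. If $c_0$ is small, these bounds give $w_2(y,t)\le\lambda(t/r)^{1/(2n)}$. Also $\dist(y,U_r)\ge\frac12\dist(x,U_r)\ge r/\lambda$. By Lemma \ref{lem:w1}, $w(y,t)\le3\lambda(t/r)^{1/(2n)}\le1$. Therefore
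\begin{equation}\label{eq:above}
\theta(y,t)\le3D\lambda\,(t/r)^{1/(2n)}\qquad\text{for }s(y)<t\le r .
\end{equation}

By Vitali's lemma there are disjoint balls $B(y_i,s_i)$, with $s_i=s(y_i)>0$, such that the balls $B(y_i,5s_i)$ cover $\{y:s(y)>0\}$. Each of them satisfies $\int_{B(y_i,s_i)}|f|^{p'}\ge\lambda^{2n}s_i^d/r$. Hence
\[
\sum_is_i^d\le\mathfrak m\le Cc_0^{2n}r^d .
\]
For small $c_0$, this implies $10s_i\le r$ if $d>0$, and that there are no such balls if $d=0$.

Let $0\le\zeta_i\le1$ vanish on $B(y_i,5s_i)$ and equal $1$ outside $B(y_i,10s_i)$, with $|\nabla\zeta_i|\le C/s_i$. Put $\zeta:=\inf_i\zeta_i$, and $\zeta:=1$ if there are no balls. Then $\int_{B_0}|\nabla\zeta|^p\le C\sum_is_i^d$. The second bound in \eqref{eq:zeta} follows from \eqref{eq:above} with $(y,t)=(y_i,10s_i)$.

If $\zeta(y)>0$, then $s(y)=0$, so \eqref{eq:above} holds for all $t\le r$. At a Lebesgue point, $|u(y)-u_{y,t}|\le C\sum_{l\ge0}\theta(y,2^{-l}t)^{1/p}$ by \eqref{eq:PH}. This proves \eqref{eq:holder}.
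\end{proof}

\begin{prop}\label{prop:decay}
There is $\eps\in(0,1)$, depending only on $M$, $N$ and $p$, with the following property. If $u$ is admissible, $R\le\eps$ and $\theta(0,R)\le\eps$, then $\theta(x,r)\le w(x,r)$ whenever $w(x,r)\le1$.
\end{prop}

\begin{proof}
We shall choose $\kappa\le\frac14$, then $K\ge1/c_0$, and finally $\eps$. Note that the number $\eps_*$ in \eqref{eq:small} tends to $0$ with $\eps$. Put
\[
D:=\sup\Big\{\frac{\theta(x,r)}{w(x,r)}:w(x,r)\le1\Big\}.
\]

\emph{Step 1: $D$ is finite.} Let $w(x,r)\le1$. If $r\ge r_u$, then $\theta(x,r)\le\eps_*r/r_u$. If $r<r_u$, then $x\notin U_{r_u}$, so $\theta(x,r_u)\le\eps_*\le\eps_2$, and Lemma \ref{lem:tiny} gives $\theta(x,r)\le Cr/r_u$. Since $w(x,r)\ge2r/R$, we get $D\le CR/r_u$.

\emph{Step 2: an almost extremal ball.} Suppose that $D>1$. Choose $(x,\rho)$ with $w(x,\rho)\le1$ and $\theta(x,\rho)\ge\frac12Dw(x,\rho)$. Set
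\[
r:=\rho/\kappa,\qquad\Theta:=Dw(x,\rho)/\kappa,\qquad\lambda:=K\Theta/D .
\]
Then
\begin{equation}\label{eq:extremal}
\tfrac12\kappa\,\Theta\le\theta(x,\rho)\le\eps_* .
\end{equation}
Thus $K\Theta$, and with it $\lambda$, is as small as we wish when $\eps$ is small. By \eqref{eq:w}, $r\le R$ and $w(x,r)\le\Theta/D=\lambda/K$. It follows that $\theta(x,r)\le\Theta$ and $\beta(x,r)\le\Theta$. Lemma \ref{lem:osc} gives
\begin{equation}\label{eq:osc2}
\osc(x,2\rho)\le C\kappa^p\,\Theta .
\end{equation}

Take $\zeta$ from Lemma \ref{lem:holes}. Here $D\lambda=K\Theta$ and $\mathfrak m\le CK^{-2n}r^d$. Put $c:=u_{x,2\rho}$. For $y\in B(x,2\rho)$ we have $B(x,2\rho)\subset B(y,4\rho)$, and so $|u_{y,4\rho}-c|^p\le C\theta(y,4\rho)$. By \eqref{eq:holder} with $t=4\rho$,
\begin{equation}\label{eq:sup}
|u-c|\le C(K\Theta)^{1/p}\qquad\text{a.e.\ on }B(x,2\rho)\cap\{\zeta>0\}.
\end{equation}

\emph{Step 3: a Caccioppoli inequality.} Let $\chi\in C_c^\infty(B(x,2\rho))$ satisfy $0\le\chi\le1$, $\chi=1$ on $B(x,\rho)$ and $|\nabla\chi|\le C/\rho$. Insert $\varphi=(\chi\zeta)^p(u-c)$ into \eqref{eq:tau}. By \eqref{eq:sup} and the smallness of $K\Theta$, the term with $\Gamma(u)$ can be absorbed. Since $\nabla\zeta=0$ a.e.\ on $\{\zeta=0\}$, Young's inequality gives
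\begin{align*}
\int(\chi\zeta)^p|\nabla u|^p\le{}&C\rho^{-p}\int_{B(x,2\rho)}|u-c|^p+CK\Theta\int_{B_0}|\nabla\zeta|^p\\
&+C(K\Theta)^{1/p}\int_{B(x,r)}|f| .
\end{align*}
Add the energy on $\{\zeta<1\}$, and use \eqref{eq:osc2}, \eqref{eq:zeta} and \eqref{eq:PH}. With $C$ independent of $\kappa$ and $K$, we obtain
\[
\theta(x,\rho)\le C\big(\kappa^p+\kappa^{-d}K^{1-2n}+\kappa^{-d}(KR)^{1/p}\big)\,\Theta .
\]
Choose $\kappa$, $K$ and $\eps$, in this order, so that each of the three terms is at most $\kappa\Theta/8$. This contradicts \eqref{eq:extremal}. Hence $D\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}\label{ss:end}

It suffices to prove the conclusions along a subsequence. Put $f_k:=\tau(u_k)$. We may assume that $f_k\rightharpoonup f$ in $L^{p'}$ and that, as measures,
\[
|\nabla u_k|^p\,dx\rightharpoonup\mu=|\nabla u|^p\,dx+\nu,\qquad|f_k|^{p'}\,dx\rightharpoonup\sigma .
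\]
For $p\ge2$ there is $c_p>0$ with $|b|^p\ge|a|^p+p|a|^{p-2}a\cdot(b-a)+c_p|b-a|^p$. Therefore $\nu\ge0$ and
\begin{equation}\label{eq:defect}
c_p\limsup_{k\to\infty}\int\chi|\nabla u_k-\nabla u|^p\le\int\chi\,d\nu\qquad\text{for }0\le\chi\in C(M).
\end{equation}

If $p>n$, then $u_k\to u$ uniformly. Testing \eqref{eq:tau} for $u_k$ with $u_k-u$ gives $\int|\nabla u_k|^p\le\int|\nabla u_k|^{p-1}|\nabla u|+o(1)$. So $\nu=0$, and both conclusions follow.

Now let $p\le n$, take $\eps$ from Proposition \ref{prop:decay}, and put
\[
\Sigma:=\Big\{x:\limsup_{s\to0}s^{-d}(\mu+\sigma)(\bar B^g(x,s))\ge\eps/2\Big\}.
\]
This is a Borel set, and $\mathcal H^d(\Sigma)<\infty$ by Vitali's lemma.

\emph{Step 1: $\nu$ is concentrated on $\Sigma$.} The complement of $\Sigma$ is covered by the sets
\[
M_R:=\{x:(\mu+\sigma)(\bar B^g(x,s))\le\tfrac\eps2s^d\text{ for all }s\le R\},
\]
which increase as $R\downarrow0$. Fix a small $R\le\eps$ and a point of $M_R$, and use normal coordinates there. Fix $r<R$, and form $\theta$, $\beta$ and $w$ with $u_k$.

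For large $k$ we have $\theta(0,R)\le\eps$, so Proposition \ref{prop:decay} applies. Checking finitely many dyadic radii, we also have, for large $k$, $\beta(0,s)\le Cs$ on $[r,2R]$ and $\beta(\cdot,R)\le CR\le1$. Hence $w_2(0,t)\le Ct^{1/(2n)}\le\frac12$ for $t\in[r,R]$, and $\dist(0,U_R)=R/2$. By Lemma \ref{lem:w1},
\[
w(0,r)\le Cr^{1/(2n)}+2r/R .
\]
This is at most $c_0^2$ if $r\le r_0(R)$, where $r_0(R)$ does not depend on the chosen point. For such $r$, Lemma \ref{lem:holes} with $D=1$ and $\lambda=c_0$ provides functions $\zeta_k$.

Let $\chi\in C_c^\infty(B(0,r/2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,r/4)$. For $t\le r$ put $u^t(y):=u_{y,t}$. The corresponding means of $u_k$ converge uniformly to $u^t$. By \eqref{eq:holder},
\[
|u_k-u^t|\le C(t/r)^{1/(2np)}+o(1)\qquad\text{a.e.\ on }\{\chi\zeta_k>0\},\text{ as }k\to\infty .
\]
Test \eqref{eq:tau} for $u_k$ with $\chi\zeta_k(u_k-u^t)$. The functions $\Gamma(u_k)$ and $f_k$ are bounded in $L^1$, and $\nabla(\chi\zeta_k)$ is bounded in $L^p$. So, with $C'$ independent of $k$ and $t$,
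\[
\int\chi\zeta_k|\nabla u_k|^p\le\int\chi\zeta_k|\nabla u_k|^{p-1}|\nabla u^t|+C'(t/r)^{1/(2np)}+o(1).
\]
Apply Young's inequality, let $k\to\infty$, and then let $t\to0$. This gives
\[
\limsup_{k\to\infty}\int\chi\zeta_k|\nabla u_k|^p\le\int\chi|\nabla u|^p .
\]
Together with \eqref{eq:zeta}, we obtain
\[
\nu(B(0,r/4))\le Cr\,\sigma(\bar B(0,2r)).
\]
Cover $M_R$ by balls of radius $r/4$ centred at a maximal $r/4$-separated subset of $M_R$. The concentric closed balls of radius $2r$ have bounded overlap, so $\nu(M_R)\le Cr\sigma(M)$. Letting $r\to0$ and then $R\to0$, we find $\nu(M\setminus\Sigma)=0$.

\emph{Step 2: the limit equation.} The set $\Sigma$ has volume zero, so \eqref{eq:defect} shows that $\nabla u_k\to\nabla u$ in measure. Hence $|\nabla u_k|^{p-2}\nabla u_k\rightharpoonup|\nabla u|^{p-2}\nabla u$ in $L^{p'}$. For a suitable $C$, the functions
\[
\big(|\Gamma(u_k)-\Gamma(u)|-C|\nabla u_k-\nabla u|^p\big)_+
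\]
are dominated by a multiple of $|\nabla u|^p$ and tend to zero in measure, hence in $L^1$. Along a subsequence, therefore, $\Gamma(u_k)\,dx\rightharpoonup\Gamma(u)\,dx+\gamma$ for a vector measure $\gamma$ with $|\gamma|\le C\nu$. Thus, for smooth $\varphi$,
\[
\langle\tau(u),\varphi\rangle+\int\varphi\cdot d\gamma=\int f\cdot\varphi .
\]
Let $F\subset\Sigma$ be compact, and replace $\varphi$ by $\chi_j\varphi$ with $\chi_j$ from Theorem \ref{thm:cap}. The first and the last term tend to zero, so $\int_F\varphi\cdot d\gamma=0$. Since $\gamma$ is concentrated on $\Sigma$, it vanishes. Hence $\tau(u)=f$.

\emph{Step 3: non-integer $p$.} By the differentiation theorem for Radon measures, for $\mu$-a.e.\ $x$ there is $C_x$ with $\sigma(\bar B^g(x,s))\le C_x\,\mu(\bar B^g(x,s))$ for all small $s$. Fix such an $x$, and put $m_\mu(s):=e^{Cs}s^{-d}\mu(\bar B^g(x,s))$. Integrate \eqref{eq:mono} for $u_k$, use H\"older's inequality, and let $k\to\infty$. We obtain
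\[
m_\mu(\rho)\le m_\mu(r)+C_x'\int_\rho^rm_\mu(s)\,ds
\]
for small $\rho<r$, first when $\mu$ does not charge the two spheres and then in general by right continuity. By Gronwall's lemma, $e^{C_x'r}m_\mu(r)$ is nondecreasing. So $m_\mu$ has a finite limit at $0$, and this limit is positive if $x\in\Sigma$.

If $\nu\ne0$, then $\mu(\Sigma)>0$, and Theorem \ref{thm:Ma} shows that $d=n-p$ is an integer. For non-integer $p$ we therefore have $\nu=0$, and \eqref{eq:defect} gives strong convergence. \qed

\end{document}
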